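\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage[sc]{mathpazo}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand\Z{\mathbf{Z}}
\newcommand\Q{\mathbf{Q}}
\newcommand\C{\mathbf{C}}
\newcommand\kk{\mathbf{k}}
\newcommand\ca{\mathscr}
\newcommand\Spin{\mathbf{Spin}}
\newcommand\SL{\mathbf{SL}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\pair[2]{\langle#1,#2\rangle}

\begin{document}

\title[Antisymmetrizers and exceptional line bundles]{Antisymmetrizers
and exceptional collections of line bundles on flag varieties}
\author{Claude}
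\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a projective homogeneous variety of a semisimple group $G$.
Ananyevskiy, Auel, Garibaldi and Zainoulline asked whether $X$ has a
full exceptional collection of line bundles, and answered the question
for $G$ of rank at most $2$.  We show that the complete flag variety of
$\Spin(2n+1)$ has no such collection if $n\ge3$ is odd, and that
neither has its product with any smooth projective variety.  The same
holds in type $G_2$.  We deduce a complete answer in rank $3$, and more
generally for every $X$ that has no factor equal to a complete flag
variety of type $B_{2k}$ ($k\ge2$), $D_n$ ($n\ge4$), $E_n$ or $F_4$.
Those flag varieties remain undecided.
\end{abstract}

\maketitle

\tableofcontents


\section*{Introduction}

Beilinson \cite{beilinson} showed that the derived category of
projective space has a full exceptional collection made up of line
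bundles.  By a theorem of Orlov \cite{orlov} this property is inherited
by projective bundles, and so it holds for the complete flag varieties
of types $A$ and $C$.  (See \cite[\S\,4]{samokhin}.)  Samokhin and van
der Kallen \cite{samokhin-vanderkallen} have constructed a full
exceptional collection on every homogeneous variety $G/P$, but its
members are not line bundles in general.  Often they cannot be, because
line bundles do not generate the group $K_0(G/P)$.  For the complete
flag variety $G/B$ this obstruction is absent: Steinberg
\cite{steinberg} found a basis of $K_0(G/B)$ consisting of line
bundles.

Ananyevskiy, Auel, Garibaldi and Zainoulline \cite{aagz} asked whether
$G/B$ has an exceptional collection of line bundles of the expected
length, which is the order of the Weyl group $W$.  They raised the
analogous question for $G/P$ and settled both for groups of rank at
most $2$.  The hard case is $G_2$, where they showed by plane geometry
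and a computer calculation that such a collection has at most $10$
members instead of $12$.  As far as we know, the question has not been
decided for the complete flag variety of any simple group of higher
rank outside types $A$ and $C$.

In this paper we answer it for an infinite series of groups.  Our main
result, Theorem \ref{theorem;main}, implies that in type $B_n$, with
$n\ge3$ odd, the variety $G/B$ has no exceptional collection of line
bundles of the expected length.  The theorem uses nothing but Euler
characteristics, so it holds in every characteristic.  It is also
stable: the defect cannot be repaired by multiplying $G/B$ by any other
smooth projective variety (Corollary \ref{corollary;stable}).  The
method applies to $G_2$ as well.  There it gives a short proof of
nonexistence by hand, and extends it to products, although it does not
recover the sharp bound $10$.

The proof starts from the Weyl character formula, which expresses the
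equivariant Euler form of $G/B$ in terms of the antisymmetrizer of $W$.
We replace $W$ with the subgroup $W'$ generated by the reflections in
the long roots.  In types $B_n$ and $G_2$ a congruence disposes of the
short roots, and the Gram matrix for $W'$ is still triangular.  Its
diagonal entry, however, is no longer the Weyl denominator.  It has an
extra factor, which is a half-spin character of $\Spin(2n)$, resp.\ a
three-dimensional character of $\SL(3)$.  If the collection has the
expected length, then the Gram determinant is a constant multiple of a
Laurent polynomial times its conjugate (Proposition
\ref{proposition;determinant}).  This forces the extra character to be
self-dual, which it is not.

Two of the ingredients are familiar.  Factorizing the Gram matrix
through the matrix of Weyl translates of a basis goes back to Steinberg
\cite{steinberg} and Kazhdan and Lusztig
\cite[Proposition~1.6]{kazhdan-lusztig}.  Bounding the size of a
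configuration by the rank of a matrix with prescribed zeros is the
method of Haemers \cite{haemers}, which appears in triangular form in
\cite{bbjk}.  In our situation the rank bound is exactly $\abs{W}$ and
so excludes nothing.  What is new is the obstruction in the case of
equality.

A computation of Dynkin indices takes care of the partial flag
varieties (Proposition \ref{proposition;partial}).  The outcome is
Theorem \ref{theorem;classification}: with the exceptions named below,
a homogeneous variety has a full exceptional collection of line bundles
if and only if it is one of the standard towers of projective bundles
of types $A$ and $C$.  This settles the question for all groups of rank
$3$.  For comparison, Efimov \cite{efimov} has found toric Fano
varieties with no full exceptional collection of line bundles, and the
collections of maximal length on certain projective bundles are studied
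in \cite{altmann-hochenegger-witt,yang}.

We do not obtain a complete classification.  The argument says nothing
about the complete flag varieties of types $B_{2k}$ ($k\ge2$), $D_n$
($n\ge4$), $E_6$, $E_7$, $E_8$ and $F_4$.  (See Remark
\ref{remark;limits}.)  The question in \cite{aagz} is also posed for
collections indexed by a partially ordered set, whereas all our
collections are totally ordered.


\section{The Euler form}\label{section;euler}

\subsection*{Notation}

We work over an algebraically closed field $\kk$ of arbitrary
characteristic.  A \emph{variety} is a smooth connected projective
scheme over $\kk$.  We denote by $G$ a simply connected semisimple
group, by $B$ a Borel subgroup and by $T$ a maximal torus of $B$.  Let
$\Lambda$ be the character group of $T$, let $\ca{R}$ be the root
system and let $W$ be the Weyl group.  The roots of $B$ are declared to
be negative, and $\rho$ is half the sum of the positive roots.  A
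weight is \emph{singular} if it is orthogonal to a root.  For root
systems we use the coordinates of \cite{bourbaki}, and we regard $B_2$
as $C_2$ and $D_3$ as $A_3$ when listing types of simple groups.
Parabolic subgroups are assumed to be reduced.  We write $R(H)$ for the
representation ring of a reductive group $H$ and $I(H)$ for the kernel
of $\dim\colon R(H)\to\Z$.  Thus $R(T)=\Z[\Lambda]$, with basis
$(e^\lambda)_{\lambda\in\Lambda}$, and $R(G)=\Z[\Lambda]^W$.

\subsection*{Numerically exceptional sequences}

The \emph{Euler form} of a variety $Y$ is the bilinear form on $K_0(Y)$
given by
$$\chi(E,F)=\sum_k(-1)^k\dim\Ext^k(E,F).$$
By Serre duality its left and right kernels are equal.  Let $N(Y)$ be
the quotient of $K_0(Y)\otimes\Q$ by this kernel.  By the Riemann-Roch
theorem and \cite[Example~19.1.4]{fulton}, its dimension $r(Y)$ is
finite.  It is positive because $\chi(\ca{O}_Y,\ca{O}_y)=1$ for a point
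$y$.  The K\"unneth formula
\begin{equation}\label{equation;kunneth}
\chi(a\boxtimes b,a'\boxtimes b')=\chi(a,a')\,\chi(b,b')
\end{equation}
shows that
\begin{equation}\label{equation;rank}
r(X\times Y)\ge r(X)\,r(Y)
\end{equation}
for all varieties $X$ and $Y$.

A sequence $(a_1,\dots,a_m)$ in $K_0(Y)$ is \emph{numerically
exceptional} if
$$
\chi(a_i,a_i)=1\quad\text{for all $i$},\qquad
\chi(a_j,a_i)=0\quad\text{for all $i<j$}.
$$
Its Gram matrix then has determinant $1$, so $m\le r(Y)$.  We say the
sequence has the \emph{expected length} if $m=r(Y)$.  The classes of an
exceptional collection in the bounded derived category of $Y$ are
numerically exceptional.  If the collection is full, they form a basis
of $K_0(Y)$, and so the sequence has the expected length.

\subsection*{Homogeneous varieties}

Let $P$ be a parabolic subgroup containing $B$, with Levi subgroup $L$
containing $T$.  Forming associated bundles gives a ring isomorphism
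\begin{equation}\label{equation;k-group}
\Z\otimes_{R(G)}R(L)\cong K_0(G/P),
\end{equation}
under which the line bundles correspond to the characters of $L$.  (See
\cite{panin,steinberg}.)  The group $K_0(G/P)$ is free, with one
generator for each Schubert variety.  The intersection pairing on the
Chow group is perfect, so the Euler form is nondegenerate and $r(G/P)$
is the rank of $K_0(G/P)$.  In particular the flag variety $\ca{B}=G/B$
has $r(\ca{B})=\abs{W}$.

\begin{lemma}\label{lemma;basis}
A numerically exceptional sequence of the expected length on $G/P$ is a
basis of $K_0(G/P)$.
\end{lemma}

\begin{proof}
The sequence spans a subgroup of finite index $k$.  Its Gram
determinant, which is $1$, is $k^2$ times the determinant of the Euler
form, which is an integer.  Hence $k=1$.
\end{proof}

Let $\ca{L}_\lambda$ be the line bundle on $\ca{B}$ associated with
$\lambda\in\Lambda$.  Weyl's formula
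\begin{equation}\label{equation;weyl}
\chi(\ca{L}_\mu,\ca{L}_\lambda)=\prod_{\alpha\in\ca{R}^+}
\frac{\pair{\lambda-\mu+\rho}{\alpha^\vee}}{\pair{\rho}{\alpha^\vee}}
\end{equation}
holds in every characteristic (\cite[\S\,II.5]{jantzen}).  Since
$H^1(\ca{B},\ca{O})=0$, every line bundle on a product $\ca{B}\times Y$
is of the form $\ca{L}_\lambda\boxtimes F$, where $F$ is a line bundle
on $Y$ (\cite[Exercise~III.12.6]{hartshorne}).  The next statement, for
which cf.\ \cite[\S\,3]{aagz}, is immediate from
\eqref{equation;kunneth} and \eqref{equation;weyl}.

\begin{lemma}\label{lemma;criterion}
Let $\lambda_1,\dots,\lambda_m\in\Lambda$ and $a_1,\dots,a_m\in
K_0(Y)$.  The sequence $(\ca{L}_{\lambda_i}\boxtimes a_i)$ on
$\ca{B}\times Y$ is numerically exceptional if and only if
\begin{enumerate}
\item
$\chi(a_i,a_i)=1$ for all $i$, and
\item
for all $i<j$, either $\chi(a_j,a_i)=0$ or $\lambda_i-\lambda_j+\rho$
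is singular.
\end{enumerate}
\end{lemma}


\section{The Gram determinant}\label{section;determinant}

In this section $W'$ denotes a subgroup of $W$ which fixes no nonzero
element of $\Lambda$.  Its \emph{antisymmetrizer} is the linear
endomorphism $J'$ of $\Q[\Lambda]$ given by
$$J'(e^\lambda)=\sum_{w\in W'}\det(w)\,e^{w\lambda}.$$
If $\lambda$ is fixed by a reflection in $W'$, then $J'(e^\lambda)=0$.
If the stabilizer of $\lambda$ in $W'$ is trivial, then the weights
occurring in $J'(e^\lambda)$ are exactly the elements of the orbit
$W'\lambda$.  Let $u\mapsto\bar{u}$ be the ring involution of
$\Q[\Lambda]$ which sends $e^\lambda$ to $e^{-\lambda}$.  It commutes
with $J'$.

Let $V$ be a nonzero finite-dimensional vector space over $\Q$ with a
bilinear form $\beta$, not necessarily symmetric.  We call a sequence
$(\lambda_1,v_1),\dots,(\lambda_m,v_m)$ in $\Lambda\times V$
\emph{$W'$-triangular} if $\beta(v_i,v_i)=1$ for all $i$, and if for
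all $i<j$ either $\beta(v_j,v_i)=0$ or $\lambda_i-\lambda_j+\rho$ is
fixed by a reflection in $W'$.  Note that $\rho$ is here still the
half-sum of \emph{all} positive roots of $G$.

\begin{proposition}\label{proposition;determinant}
The length $m$ of a $W'$-triangular sequence satisfies
$m\le\abs{W'}\dim V$.  If equality holds, then $-\rho\in W'\rho$.
\end{proposition}

\begin{proof}
Let $M$ be the $m\times m$ matrix over $\Q[\Lambda]$ with entries
$$M_{ij}=\beta(v_j,v_i)\,J'\bigl(e^{\lambda_i-\lambda_j+\rho}\bigr).$$
By assumption $M_{ij}=0$ for $i<j$ and $M_{ii}=J'(e^\rho)$.  The
stabilizer of $\rho$ in $W$ is trivial, so
\begin{equation}\label{equation;diagonal}
\det M=J'(e^\rho)^m\ne0.
\end{equation}

Choose a basis $f_1,\dots,f_s$ of $V$ and write $v_i=\sum_av_{ia}f_a$.
Let $C$ be the rational $s\times s$ matrix with entries
$C_{ab}=\beta(f_b,f_a)$.  Define a matrix $E$, with rows indexed by
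$\{1,\dots,m\}$ and columns by $W'\times\{1,\dots,s\}$, by
$$E_{i,(w,a)}=v_{ia}\,e^{w\lambda_i}.$$
Let $D$ be the block diagonal matrix with one block
$\det(w)e^{w\rho}C$ for each $w\in W'$.  The $(i,j)$ entry of
$ED\bar{E}^t$ is
$$
\sum_{w\in W'}\det(w)\,e^{w(\lambda_i+\rho-\lambda_j)}
\sum_{a,b}v_{ia}\,\beta(f_b,f_a)\,v_{jb}=M_{ij},
$$
and therefore
\begin{equation}\label{equation;factor}
M=ED\bar{E}^t.
\end{equation}
Over the fraction field of $\Q[\Lambda]$ the right-hand side has rank
at most $\abs{W'}s$.  Together with \eqref{equation;diagonal} this
proves the inequality.

Now suppose that $m=\abs{W'}s$, so that $E$ is a square matrix.  The
weight $\sum_{w\in W'}w\rho$ is fixed by $W'$ and hence is zero.  It
follows that $\det D=\pm(\det C)^{\abs{W'}}$ is a rational number.  By
\eqref{equation;diagonal} and \eqref{equation;factor},
$$J'(e^\rho)^m=\det D\cdot\det E\cdot\overline{\det E}.$$
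The right-hand side is fixed by the involution, so
$J'(e^{-\rho})^m=J'(e^\rho)^m$.  In other words,
$$\prod_{\zeta^m=1}\bigl(J'(e^{-\rho})-\zeta J'(e^\rho)\bigr)=0$$
in the integral domain $\C[\Lambda]$.  Thus $J'(e^{-\rho})=\zeta
J'(e^\rho)$ for some root of unity $\zeta$.  The weight $-\rho$ occurs
on the left, so it lies in $W'\rho$.
\end{proof}

For $W'=W$ the condition $-\rho\in W'\rho$ is always satisfied, because
the longest element maps $\rho$ to $-\rho$.  To get an obstruction we
must pass to a proper subgroup without losing the equality
$m=\abs{W'}\dim V$.


\section{Complete flag varieties}\label{section;complete}

In this section $G$ is simple of type $B_n$ with $n\ge3$, or of type
$G_2$.  We let $W'$ be the subgroup of $W$ generated by the reflections
in the long roots.  It is a Weyl group of type $D_n$, resp.\ $A_2$.  It
has index $2$ in $W$ and fixes no nonzero weight.  Put $p=2$ in type
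$B_n$ and $p=3$ in type $G_2$.

\subsection*{Short roots and long roots}

The first lemma detects the walls of the short roots by a congruence.
The second identifies the cases in which Proposition
\ref{proposition;determinant} gives a strict inequality.

\begin{lemma}\label{lemma;congruence}
There is a homomorphism $c\colon\Lambda\to\Z/p\Z$ such that
$c(\rho)=1$, and $c(\lambda)=0$ for every weight $\lambda$ which is
orthogonal to a short root.
\end{lemma}

\begin{proof}
In type $B_n$ we have
$$
\Lambda=\Z^n\cup\bigl(\Z+\tfrac12\bigr)^n,\qquad
\rho=\bigl(n-\tfrac12,n-\tfrac32,\dots,\tfrac12\bigr),
$$
and the short roots are the vectors $\pm\varepsilon_k$.  Let
$c\colon\Lambda\to\Lambda/\Z^n\cong\Z/2\Z$ be the quotient map.  Then
$c(\rho)=1$.  A weight which is orthogonal to a short root has a zero
coordinate and so lies in $\Z^n$.

In type $G_2$ write $\lambda=a\varpi_1+b\varpi_2$, where the simple
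root $\alpha_1$ is short.  The values of
$\pair{\lambda}{\alpha^\vee}$ for the three short positive roots
$\alpha$ are $a$, $a+3b$ and $2a+3b$.  If one of them vanishes, then
$a$ is divisible by $3$.  Since $\rho=\varpi_1+\varpi_2$, we can take
$c(\lambda)=a\bmod3$.
\end{proof}

\begin{lemma}\label{lemma;duality}
If $G$ is of type $B_n$ with $n$ odd, or of type $G_2$, then
$-\rho\notin W'\rho$.
\end{lemma}

\begin{proof}
The group $W$ contains $-1$, which is therefore the only element of $W$
that maps $\rho$ to $-\rho$.  The Weyl group of type $D_n$ consists of
the signed permutations with an even number of sign changes, so it does
not contain $-1$ if $n$ is odd.  The Weyl group of type $A_2$ has
trivial centre, so it does not contain $-1$ either.
\end{proof}

\subsection*{The main theorem}

The following bounds allow arbitrary classes on the second factor, not
just line bundles.

\begin{theorem}\label{theorem;main}
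Let $Y$ be any variety, let $\lambda_1,\dots,\lambda_m\in\Lambda$ and
let $a_1,\dots,a_m\in K_0(Y)$.  Assume that the sequence
$(\ca{L}_{\lambda_i}\boxtimes a_i)$ on $\ca{B}\times Y$ is numerically
exceptional.
\begin{enumerate}
\item\label{item;orthogonal}
If $G$ is of type $B_n$ with $n\ge3$ odd, then $m\le\abs{W}\,r(Y)-2$.
\item\label{item;exceptional}
If $G$ is of type $G_2$, then $m\le\abs{W}\,r(Y)-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We denote the image of $a_i$ in $N(Y)$ also by $a_i$, and we put
$c_i=c(\lambda_i)$.  If $\lambda_i-\lambda_j+\rho$ is orthogonal to a
short root, then $c_i-c_j+1=0$ by Lemma \ref{lemma;congruence}.
Therefore, by Lemma \ref{lemma;criterion}, for every pair $i<j$ at
least one of the following holds:
\begin{enumerate}
\item[(a)]
$\chi(a_j,a_i)=0$;
\item[(b)]
$\lambda_i-\lambda_j+\rho$ is fixed by a reflection in $W'$;
\item[(c)]
$c_j=c_i+1$.
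\end{enumerate}

Let $G$ be of type $B_n$ with $n$ odd.  Divide the sequence into two
subsequences according to the value of $c_i\in\Z/2\Z$.  Within either
subsequence (c) does not occur, so the pairs $(\lambda_i,a_i)$ in it
form a $W'$-triangular sequence for $V=N(Y)$ and $\beta=\chi$.  By
Proposition \ref{proposition;determinant} and Lemma
\ref{lemma;duality}, each subsequence has at most $\abs{W'}\,r(Y)-1$
members.  Since $\abs{W}=2\abs{W'}$, this proves
\eqref{item;orthogonal}.

Now let $G$ be of type $G_2$.  Here there are three classes, and
treating them separately would lose too much.  Instead we combine them
in a plane.  Let $U$ be the two-dimensional vector space over $\Q$ with
generators $u_k$, for $k\in\Z/3\Z$, and the single relation
$u_0+u_1+u_2=0$.  The rules
$$
\beta_0(u_k,u_k)=1,\qquad\beta_0(u_{k+1},u_k)=0,\qquad
\beta_0(u_{k+2},u_k)=-1
$$
give a $3\times3$ matrix whose row sums and column sums are all zero,
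so they define a bilinear form $\beta_0$ on $U$.  Put
$$
V=U\otimes N(Y),\qquad\beta=\beta_0\otimes\chi,\qquad
v_i=u_{c_i}\otimes a_i.
$$
Then $\beta(v_i,v_i)=1$, and $\beta(v_j,v_i)=0$ whenever (a) or (c)
holds.  Hence the whole sequence $(\lambda_i,v_i)$ is $W'$-triangular.
By Proposition \ref{proposition;determinant} and Lemma
\ref{lemma;duality},
$$m<\abs{W'}\dim V=2\abs{W'}\,r(Y)=\abs{W}\,r(Y),$$
which proves \eqref{item;exceptional}.
\end{proof}

\begin{corollary}\label{corollary;stable}
Let $G$ be of type $B_n$ with $n\ge3$ odd, or of type $G_2$, and let
$Y$ be any variety.  Then $G/B\times Y$ has no numerically exceptional
sequence of line bundles of the expected length.  In particular it has
no full exceptional collection of line bundles.
\end{corollary}

\begin{proof}
Every line bundle on $\ca{B}\times Y$ is an exterior product.  By
Theorem \ref{theorem;main} and \eqref{equation;rank}, a numerically
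exceptional sequence of line bundles has length
$m<\abs{W}\,r(Y)\le r(\ca{B}\times Y)$.
\end{proof}

\begin{example}\label{example;spin}
Long sequences do exist in type $B_n$.  Suppose that
$\mu_1,\dots,\mu_m$ define a numerically exceptional sequence in type
$B_{n-1}$.  Extend each $\mu_i$ to a weight $\tilde{\mu}_i$ of $B_n$ by
prefixing a first coordinate $0$ or $\frac12$.  Consider the weights
$$
\lambda_{i,k}=\tilde{\mu}_i+k\varepsilon_1\qquad
(1\le i\le m,\quad0\le k\le2n-2),
$$
ordered lexicographically by $(i,k)$.  If $i<j$, then the last $n-1$
coordinates of $\lambda_{i,k}-\lambda_{j,l}+\rho$ form a singular
weight of $B_{n-1}$.  If $i=j$ and $k<l$, then its first coordinate is
a half-integer of absolute value at most $n-\frac32$, and so is equal
up to sign to another coordinate.  By Lemma \ref{lemma;criterion} we
obtain a numerically exceptional sequence of length $(2n-1)m$, which in
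characteristic $0$ is exceptional by Bott's theorem.  In type $B_2=C_2$
there is a sequence of length $8$.  (See Lemma \ref{lemma;tower}.)
Thus for $G=\Spin(7)$ the greatest length of a numerically exceptional
sequence of line bundles on $G/B$ lies between $40$ and $46$, whereas
the expected length is $48$.
\end{example}

\begin{remark}\label{remark;limits}
In type $B_n$ the weight $\rho$ is the sum of
$(\frac12,\dots,\frac12)$ and the half-sum of the positive long roots.
By the Weyl character formula, $J'(e^\rho)$ is the Weyl denominator of
$\Spin(2n)$ times a half-spin character.  For even $n$ this character
is self-dual, and Proposition \ref{proposition;determinant} gives no
contradiction.  For $n=2$ there is indeed none to be had.  In type
$F_4$ the subgroup generated by the long reflections also contains
$-1$, and in the simply laced types it is all of $W$.  These cases
require a further idea.
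\end{remark}


\section{Partial flag varieties}\label{section;partial}

In this section we determine which partial flag varieties have their
K-group generated by line bundles, and combine the result with
Corollary \ref{corollary;stable}.  The notation is as in Section
\ref{section;euler}.

\subsection*{Towers of projective bundles}

Let $G$ be simple and let $P\ne G$.  We call the pair $(G,P)$
\emph{elementary} in the following two cases:
\begin{enumerate}
\item
$G$ is of type $A_n$, and the Dynkin diagram of $L$ is empty or
connected;
\item
$G$ is of type $C_n$ with $n\ge2$, and the Dynkin diagram of $L$ is
either empty, or is connected and contains the long simple root.
\end{enumerate}
The next fact is well known; cf.\ \cite[\S\,4]{samokhin}.

\begin{lemma}\label{lemma;tower}
A product of varieties $G_s/P_s$, with each $(G_s,P_s)$ elementary, has
a full exceptional collection of line bundles.
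\end{lemma}

\begin{proof}
In the first case $G/P$ parametrizes flags
$$
V_1\subset\dots\subset V_a\subset V_b\subset\dots\subset V_n
\subset V_{n+1}=\kk^{n+1}
$$
with $\dim V_i=i$, for certain $0\le a<b\le n+1$.  Such a flag is built
by choosing successively a line in $V_{n+1}/V_i$ for $i=0,\dots,a-1$,
and then a hyperplane in $V_j/V_a$ for $j=n+1,\dots,b+1$.  In the
second case $G/P$ parametrizes isotropic flags
$V_1\subset\dots\subset V_a$ in a symplectic vector space, which are
built by choosing successively a line in $V_i^\perp/V_i$.  In both
cases $G/P$ is obtained from a point by repeatedly projectivizing a
vector bundle, and the same is then true of a product of such
varieties.  The result now follows from Orlov's theorem on projective
bundles \cite{orlov}.
\end{proof}

\subsection*{Dynkin indices}

For a root $\alpha$ and an element $u=\sum_\mu m_\mu e^\mu$ of
$\Z[\Lambda]$ put
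$$d_\alpha(u)=\frac12\sum_\mu m_\mu\pair{\mu}{\alpha^\vee}^2.$$
If $u$ and $v$ are invariant under the reflection in $\alpha$, then
\begin{equation}\label{equation;leibniz}
d_\alpha(uv)=d_\alpha(u)\dim v+d_\alpha(v)\dim u,
\end{equation}
because $\sum_\mu m_\mu\pair{\mu}{\alpha^\vee}=0$.  Let $G$ be simple
and let $\theta$ be a long root.  (In the simply laced case all roots
count as long.)  A $W$-invariant quadratic form is unique up to a
scalar, so
\begin{equation}\label{equation;length}
d_\alpha(u)=\frac{\abs{\theta}^2}{\abs{\alpha}^2}\,d_\theta(u)
\end{equation}
for all $u\in R(G)$.  The integer $d_\theta(u)$ is the \emph{Dynkin
index} of $u$.  We have $d_\theta(R(G))=N_G\Z$, where $N_G$ is given by
the following table (\cite[Proposition~2.6]{laszlo-sorger}).
$$
\begin{array}{c|ccccc}
G&A_n,\ C_n&B_n\ (n\ge3),\ D_n\ (n\ge4),\ G_2&F_4,\ E_6&E_7&E_8\\
\hline
N_G&1&2&6&12&60
\end{array}
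$$

The three-dimensional quadric, which is a special case of the next
result, was treated in \cite[\S\,4]{aagz}.  The last step of our proof
is a variant of the argument given there.

\begin{proposition}\label{proposition;partial}
Let $G$ be simple and let $P$ be different from $B$ and $G$.  If the
group $K_0(G/P)$ is generated by line bundles, then $(G,P)$ is
elementary.
\end{proposition}

\begin{proof}
Let $H$ be the derived subgroup of $L$.  It is a product of simply
connected simple groups $H_1,\dots,H_l$ with $l\ge1$.  The restriction
map $R(L)\to R(H)$ is surjective, because every orbit sum of weights of
$H$ is the restriction of an orbit sum of weights of $L$, and it sends
every character of $L$ to $1$.  By \eqref{equation;k-group} and our
hypothesis, the ring $R(H)/I(G)R(H)$ is therefore generated as a group
by $1$.  Taking dimensions we find that
\begin{equation}\label{equation;ideal}
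I(H)=I(G)R(H).
\end{equation}

Let $\theta_s$ be a long root of $H_s$, put
$\iota_s=\abs{\theta}^2/\abs{\theta_s}^2\in\{1,2,3\}$, and let
$$d=(d_{\theta_1},\dots,d_{\theta_l})\colon R(H)\longrightarrow\Z^l.$$
The image of $I(H)$ under $d$ is $\bigoplus_sN_{H_s}\Z$.  By
\eqref{equation;leibniz}, the image of $I(G)R(H)$ is the same as that
of $I(G)$, and by \eqref{equation;length} this is the cyclic group
generated by $N_G(\iota_1,\dots,\iota_l)$.  Hence
\eqref{equation;ideal} implies that $l=1$ and
\begin{equation}\label{equation;index}
N_H=\iota_1N_G.
\end{equation}

If $G$ is of type $A$, then $l=1$ says that $(G,P)$ is elementary.  If
$G$ is of type $C$, then $N_H=N_G=1$, so $\iota_1=1$ and $(G,P)$ is
again elementary.  If $G$ is of exceptional type, the table shows that
$N_H<N_G$ for every proper connected subdiagram, which contradicts
\eqref{equation;index}.

It remains to exclude the types $B_n$ with $n\ge3$ and $D_n$ with
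$n\ge4$.  Here \eqref{equation;index} forces $H$ to be of type $B_k$
with $3\le k<n$, resp.\ $D_k$ with $4\le k<n$, and restricting a weight
to $H$ amounts to keeping its last $k$ coordinates.  Let $\tau\colon
R(H)\to\Z$ be the ring homomorphism induced by the rule that
$e^\mu\mapsto1$ if $\mu$ has integer coordinates and $e^\mu\mapsto-1$
otherwise.  Let $2^a$ and $2^b$ be the dimensions of the spin or
half-spin representations of $G$ and $H$ respectively, so that $b<a$.
On a fundamental character of $G$ the value of $\tau$ is equal to the
dimension, except on the spin or half-spin characters, where it is
$-2^a$.  The fundamental characters generate $R(G)$, so
$\tau\equiv\dim\pmod{2^{a+1}}$ on $R(G)$.  Therefore
$$\tau\bigl(I(G)R(H)\bigr)\subseteq2^{a+1}\Z.$$
But if $\Delta$ is a spin or half-spin character of $H$, then
$\Delta-2^b$ lies in $I(H)$ and $\tau(\Delta-2^b)=-2^{b+1}$.  This
contradicts \eqref{equation;ideal}.
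\end{proof}

\subsection*{Classification}

Every homogeneous variety $G/P$ is a product $\prod_sG_s/P_s$, where
the groups $G_s$ are simple and $P_s\ne G_s$.

\begin{theorem}\label{theorem;classification}
Let $X=\prod_sG_s/P_s$.  Assume that $P_s$ is not a Borel subgroup
whenever $G_s$ is of type $B_{2k}$ with $k\ge2$, $D_n$ with $n\ge4$,
$E_6$, $E_7$, $E_8$ or $F_4$.  Then the following conditions are
equivalent.
\begin{enumerate}
\item\label{item;full}
$X$ has a full exceptional collection of line bundles.
\item\label{item;numerical}
$X$ has a numerically exceptional sequence of line bundles of the
expected length.
\item\label{item;elementary}
Every pair $(G_s,P_s)$ is elementary.
\end{enumerate}
\end{theorem}

\begin{proof}
That \eqref{item;elementary} implies \eqref{item;full} is Lemma
\ref{lemma;tower}, and we saw in Section \ref{section;euler} that
\eqref{item;full} implies \eqref{item;numerical}.  Assume
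\eqref{item;numerical}.  By Lemma \ref{lemma;basis}, $K_0(X)$ is
generated by line bundles.  Restriction to a factor is left inverse to
pullback along the projection, so each $K_0(G_s/P_s)$ is generated by
line bundles as well.  Suppose that some $(G_s,P_s)$ is not elementary.
By Proposition \ref{proposition;partial}, $P_s$ is a Borel subgroup,
and hence $G_s$ is not of type $A$ or $C$.  By our assumption it is of
type $B_n$ with $n\ge3$ odd, or of type $G_2$.  This contradicts
Corollary \ref{corollary;stable}, applied with $Y$ equal to the product
of the other factors.
\end{proof}

\begin{corollary}\label{corollary;three}
Assume that every simple factor of $G$ has rank at most $3$.  Then
$G/P$ has a full exceptional collection of line bundles if and only if
each of its factors is elementary.  In particular $G/B$ has one if and
only if $G$ has no factor of type $B_3$ or $G_2$.
\end{corollary}

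\begin{proof}
The simple groups of rank at most $3$ are those of types $A_1$, $A_2$,
$A_3$, $C_2$, $C_3$, $B_3$ and $G_2$, so the assumption of Theorem
\ref{theorem;classification} is satisfied.
\end{proof}

\begin{remark}
A full exceptional collection of line bundles remains one after
extending the ground field to its algebraic closure
(\cite[\S\,2]{aagz}).  The nonexistence statements above therefore hold
over any field and for all twisted forms.  The towers of Lemma
\ref{lemma;tower} are defined over any field, so Theorem
\ref{theorem;classification} and Corollary \ref{corollary;three} give
the classification of full collections for split groups over any field.
\end{remark}


\end{document}
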